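\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A SHORT PROOF OF THE STRUCTURE THEOREM]
{A SHORT PROOF OF THE STRUCTURE THEOREM FOR RIEMANNIAN SURFACES
WITH ARBITRARY CURVATURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Portilla, Rodr\'{\i}guez and Tour\'{\i}s proved that, apart from four
topological types, a complete orientable Riemannian surface splits into
generalized Y-pieces, generalized funnels and halfplanes. We give a short proof
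of their theorem. It rests on one fact about the universal cover: disjoint
topological halfplanes remain disjoint when their borders are straightened.

\noindent\textit{Key words and phrases:} Decomposition of surfaces; minimizing
geodesics; universal cover.
\end{abstract}

\maketitle

\section{Introduction.}

A compact orientable surface of genus at least two can be cut into
\emph{topological Y-pieces}, that is, compact surfaces of genus zero with three
border curves. \'Alvarez and Rodr\'{\i}guez showed that noncompact surfaces
require just one more block, the \emph{cylinder}
$\mathbb{S}^1\times[0,\infty)$. We use their result in the following form.

\begin{theorem}\label{t:top}
$($cf. \cite[Theorem 1.1]{AR}$)$
Let $S$ be an orientable surface which is not simply connected, not doubly
connected and not a torus. Then some locally finite family of pairwise disjoint
simple closed curves cuts $S$ into topological Y-pieces and cylinders.
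\end{theorem}

For complete metrics of curvature $-1$ they also showed that the cuts can be
made along geodesics \cite[Theorem 1.2]{AR}. These geodesics may accumulate, and
halfplanes then appear as additional blocks. Portilla, Rodr\'{\i}guez and
Tour\'{\i}s removed the hypothesis on the curvature. (The blocks are defined in
Section 2.)

\begin{theorem}\label{t:main}
$($\cite[Theorem 4.3]{PRT}$)$
Let $S$ be a complete orientable Riemannian surface which is not simply
connected, not doubly connected and not a torus. Then $S$ can be written as a
union of generalized Y-pieces, generalized funnels and halfplanes whose
interiors are pairwise disjoint.
\end{theorem}

The proof in \cite{PRT} treats surfaces of finite type first. It then exhausts a
general surface by metric balls, associates a geodesic domain to each ball, and
analyzes the components of the uncovered set and their boundaries. Besides
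Theorem \ref{t:top}, it uses Eberlein's characterization of collared ends,
Baer's isotopy theorem, the regularity of the boundaries of metric balls, and a
completion of bordered surfaces by auxiliary ends.

The purpose of this paper is to prove Theorem \ref{t:main} without any of these
four tools, and for all topological types at once. We lift the curves of Theorem
\ref{t:top} to the universal cover, where each lift has two sides, and we
straighten the sides together with the curves. Disjoint sides remain disjoint
(Proposition \ref{p:key}): the new sides have a bounded intersection, and if
they met, their intersection would contain a ray. This shows at one stroke that
the geodesics are simple, that they are disjoint, and that they bound the
expected pieces. Moreover, the union of the lifted pieces is connected, so it
lies on one side of any limit of lifted geodesics which it does not meet. The
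other side is one of the halfplanes.

Several ingredients come from earlier work. The plan of straightening a fixed
topological decomposition was carried out in curvature $-1$ by Alessandrini,
Liu, Papadopoulos, Su and Sun \cite{ALPSS}, and by Basmajian and \v{S}ari\'c
\cite{BS}. The argument in \cite{BS} is the closest to ours: it also takes place
in the universal cover, but it depends on the convex hull of the limit set of a
Fuchsian group. Lemma \ref{l:lines} and Lemma \ref{l:axis}(2), with their
cut-and-paste proofs, go back to Morse \cite{M} and Hedlund \cite{H}. That
shortest curves have no superfluous intersections is due to Freedman, Hass and
Scott \cite{FHS}. Lemma \ref{l:axis}(1) is a special case of
\cite[Proposition 3.2]{PRT}, and Lemma \ref{l:diverge} is a standard fact on
discrete groups. The borders of the halfplanes are obtained as limits of closed
geodesics, as in \cite{AR} and \cite{PRT}.

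We prove all that we need from these sources, including Theorem \ref{t:top}.
We take for granted only textbook material: elementary surface topology (the
classification of compact surfaces and the Jordan--Schoenflies theorem), basic
properties of geodesics, and the gluing of hyperbolic Y-pieces.

Section 2 contains the definitions and the topological background. In Section 3
we straighten the curves and their sides, and in Section 4 we prove the theorem.

\smallskip

\noindent{\bf Notations.} We write $L$ for length, $d$ for distance, and
$N_R(A)$ for the set of points at distance at most $R$ from $A$.

\section{Background in Riemannian surfaces.}

Surfaces are connected and second countable; \emph{doubly connected} means
having fundamental group $\ZZ$. As in \cite{PRT}, the metric may be merely $C^1$
and piecewise $C^\infty$ along some closed geodesics. This makes no difference
below. The Christoffel symbols are still locally Lipschitz, so a geodesic is
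determined by its initial vector and depends continuously on it.

\begin{definition}
Let $L([\alpha])$ be the infimum of the lengths in the free homotopy class
$[\alpha]$ of a closed curve $\alpha$. We call $\alpha$ \emph{minimizing} if
$L(\alpha)=L([\alpha])$. An end is \emph{collared} if one of its neighborhoods
is homeomorphic to $\mathbb{S}^1\times(0,\infty)$. It is a \emph{generalized
puncture} if, moreover, the class of the circles $\mathbb{S}^1\times\{t\}$
contains no minimizing closed geodesic.

A \emph{generalized Y-piece} is a Riemannian surface homeomorphic to a sphere
with $3-m$ holes and $m$ points removed, $0\le m\le 3$, whose $3-m$ border
curves are minimizing simple closed geodesics and whose $m$ ends are generalized
punctures. A \emph{generalized funnel} is a cylinder which is a neighborhood of
a collared end and is bordered by a minimizing simple closed geodesic. A
\emph{halfplane} is a simply connected Riemannian surface bordered by a single
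nonclosed simple geodesic.
\end{definition}

As usual, two border curves of one Y-piece may be glued to each other in $S$.
This cannot be avoided when $S$ is a torus minus a point.

Since local finiteness matters to us, we recall the standard proof of the
topological decomposition.

\begin{proof}[Proof of Theorem \ref{t:top}]
By the classification theorem, a compact orientable surface with Euler
characteristic $\chi<0$, bordered or not, can be cut into finitely many
topological Y-pieces. So let $S$ be noncompact. Exhaust it by compact connected
bordered surfaces $K_n\subset\inte K_{n+1}$ such that no component of
$S\setminus K_n$ has compact closure. Each component of
$K_{n+1}\setminus\inte K_n$ meets both $\p K_n$ and $\p K_{n+1}$, so it is an
annulus or has $\chi<0$. Thus $\chi(K_n)$ does not increase. If it stayed
nonnegative, then from some stage on we would only be adding annuli to a disk or
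an annulus, and $S$ would be simply or doubly connected. Hence we may assume
$\chi(K_1)<0$. Cut $K_1$ and all the components with $\chi<0$ into Y-pieces. The
remaining annuli form chains. Add each finite maximal chain to an adjacent
Y-piece; the infinite ones are the cylinders.
\end{proof}

From now on $S$ is as in Theorem \ref{t:main}. We fix any family of curves as in
Theorem \ref{t:top} and call its members \emph{cuffs}. Let $\pi:X\to S$ be the
universal cover, with the lifted metric. The deck group $\G$ acts on $X$ by
isometries, freely and properly discontinuously, and we write $\G_A$ for the
stabilizer of a set $A$. Closed bounded subsets of $X$ are compact, by the
Hopf--Rinow theorem.

\begin{definition}
A \emph{wall} is a component of the preimage of a cuff. A \emph{tile} is the
closure of a component of the complement of the walls. A properly embedded copy
of $\RR$ in a plane divides it into two closed topological halfplanes, its
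\emph{sides}. An \emph{outer side} of a tile $T$ is a side of a wall in $\p T$
which does not contain $T$.
\end{definition}

We need three topological facts about this tiling.

\begin{enumerate}
\item[(T1)] $X$ is a plane, and the walls form a locally finite family of
disjoint properly embedded copies of $\RR$. For each wall $e$, the group $\G_e$
is infinite cyclic, generated by an element representing the cuff $\pi(e)$, and
$X/\G_e$ is homeomorphic to $\CC\setminus\{0\}$.

\item[(T2)] If $e\neq f$ are walls, then $\G_e\cap\G_f=\{1\}$.

\item[(T3)] The outer sides of a tile $T$ are pairwise disjoint, and $T$ is the
complement of their interiors. If $T$ covers a cylinder, it is a side of a wall
$e$, and $\G_T=\G_e$. If $T$ covers a Y-piece, then $X/\G_T$ is a sphere minus
three points, and the outer sides $B$ project onto three disjoint punctured
closed disks $B/\G_{\p B}$, one around each of these points.
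\end{enumerate}

To see them, give $S$ an auxiliary hyperbolic structure by making each Y-piece a
hyperbolic Y-piece and each cylinder a hyperbolic funnel, all with geodesic
borders of length $1$ (see \cite[Chapter 3]{B}). This structure is complete,
because only two isometry types of pieces occur. So $X$ becomes the hyperbolic
plane and the walls become disjoint axes of hyperbolic elements of $\G$. This
gives (T1), and also (T2), since a hyperbolic element has only one axis. The
tiles become intersections of hyperbolic halfplanes, and $X/\G_T$ is the piece
$T/\G_T$ with a funnel attached to each border curve. This gives (T3).

The auxiliary structure is not used again: all lengths, distances and geodesics
below belong to the given metric.

\begin{remark}\label{r:ball}
Suppose that, in a family of closed subsets of $X$, the interior of each member
is disjoint from all the other members. A ball which meets two members is
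connected, so it meets the boundaries of both. In particular, local finiteness
of such a family can be checked on the boundaries.
\end{remark}

\section{Technical results.}

A \emph{segment} is a shortest curve between two points of $X$. A \emph{line} is
an isometrically embedded copy of $\RR$ in $X$. A line is a properly embedded
geodesic, so it has two sides.

\begin{lemma}\label{l:lines}
Let $\ell$ be a line, and let $\sigma$ be a segment or a line not contained in
$\ell$. Then $\sigma$ meets $\ell$ at most once, and transversally. In
particular, each side of $\ell$ is convex: it contains every segment joining two
of its points.
\end{lemma}

\begin{proof}
Tangent geodesics coincide, so every intersection is transversal. If there were
two, we could replace the arc of $\ell$ between them by the arc of $\sigma$,
which has the same length. This would give a shortest curve with a corner, which
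is impossible.
\end{proof}

\begin{lemma}\label{l:axis}
Let $e$ be a wall, $g$ a generator of $\G_e$, $c=\pi(e)$ and $\lambda=L([c])$.

$(1)$ If $c$ does not border one of the cylinders, then $[c]$ contains a
minimizing closed geodesic.

$(2)$ Every minimizing closed geodesic in $[c]$ lifts to a line on which $g$
acts as a translation of length $\lambda$.
\end{lemma}

\begin{proof}
Orient $c$ so that $g$ represents it. The curves in $[c]$ are the projections of
the paths from a point $x$ to $gx$, so $\lambda=\inf_x d(x,gx)$.

(1) Let $W$ be the union of the two tiles which contain $e$. Then $gW=W$, and
$\pi(W)$ is compact. Each component of $X\setminus W$ is bounded by a single
wall different from $e$, so by (T2) none of them is preserved by $g$. Hence
every segment from a point $x$ to $gx$ contains a point $y\in W$, and
\[
d(y,gy)\le d(y,gx)+d(gx,gy)=d(y,gx)+d(x,y)=d(x,gx).
\]
So there are $y_k\in W$ with $d(y_k,gy_k)\to\lambda$. Passing to a subsequence,
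we find $h_k\in\G$ such that $h_ky_k$ converges to a point $z$. The elements
$h_kgh_k^{-1}$ move $z$ by a bounded distance, so infinitely many of them are
equal to a single element $hgh^{-1}$. Then $d(z,hgh^{-1}z)=\lambda$. A segment
between these two points projects to a shortest curve in $[c]$, which is a
closed geodesic.

(2) We claim that a piecewise smooth closed curve in
$X/\G_e\cong\CC\setminus\{0\}$ with winding number $n$ has length at least
$|n|\lambda$. By approximation we may assume that it has finitely many
self-intersections, all of them double points, and we use induction on their
number. A simple curve has $|n|\le1$, and then the claim follows from the
definition of $\lambda$. Any other curve splits at a double point into two
closed curves with fewer double points. Lengths and winding numbers add, so the
claim follows.

Therefore $d(x,g^nx)\ge n\lambda$ for all $x\in X$ and $n\ge1$. A minimizing
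closed geodesic in $[c]$ has a unit speed lift $a:\RR\to X$ with
$a(t+\lambda)=ga(t)$. By the inequality, $a$ is a segment on every interval
$[t,t+n\lambda]$, so it is a line.
\end{proof}

\begin{lemma}\label{l:diverge}
If $e\ne f$ are walls, then $N_R(e)\cap N_R(f)$ is bounded for every $R$.
\end{lemma}

\begin{proof}
Since the cuffs are compact, there is a compact set $K$ with
$N_R(e)\subset\G_eK$ and $N_R(f)\subset\G_fK$. The intersection is covered by
the sets $gK\cap hK$ with $g\in\G_e$ and $h\in\G_f$. Such a set is nonempty for
only finitely many values of $g^{-1}h$, and $g^{-1}h$ determines the pair
$(g,h)$ by (T2).
\end{proof}

We now erase every cuff whose class contains no minimizing closed geodesic. By
Lemma \ref{l:axis}(1), such a cuff borders a cylinder, whose end is then a
generalized puncture. On its other side there is a Y-piece, because $S$ is not
doubly connected, and we annex the cylinder to that Y-piece. From now on, walls
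and tiles refer to the remaining cuffs. Properties (T1)--(T3) still hold, with
one change. If $T$ covers a Y-piece with $m$ annexed cylinders, its outer sides
surround only $3-m$ of the three points missing from $X/\G_T$, and the loops
around the other $m$ points represent erased cuffs.

Choose any minimizing closed geodesic in the class of each remaining cuff. By
Lemma \ref{l:axis}(2), we can assign to each wall $e$ a $\G_e$-invariant line
$e^*$ covering the chosen geodesic, in such a way that $(he)^*=he^*$ for all
$h\in\G$: choose $e^*$ for one wall in each orbit, and translate. Since
$e^*/\G_e$ is compact, \emph{each $\G$-orbit of these lines is locally finite}.

Next we straighten the sides. Both $e$ and $e^*$ project to simple closed curves
which separate the two ends of $X/\G_e$. For a side $B$ of $e$, let $B^*$ be the
side of $e^*$ which corresponds to the same end. Then $(hB)^*=hB^*$, and
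opposite sides go to opposite sides. The punctured closed disks $B/\G_e$ and
$B^*/\G_e$ agree outside a compact set. Hence, for some $R$ depending on $e$,
\begin{equation}\label{e:near}
e^*\subset N_R(e) \qquad\text{and}\qquad B^*\subset N_R(B).
\end{equation}

\begin{prop}\label{p:key}
Let $B$ and $C$ be sides of walls $e$ and $f$, respectively. If
$B\cap C=\varnothing$, then $B^*\cap C^*=\varnothing$.
\end{prop}

\begin{proof}
By \eqref{e:near} and Remark \ref{r:ball}, for some $R$ we have
\[
B^*\cap C^*\subset N_R(B)\cap N_R(C)\subset N_R(e)\cap N_R(f).
\]
So $B^*\cap C^*$ is bounded, by Lemma \ref{l:diverge}. If it is not empty, it
has a boundary point $z$, which lies on $e^*$ or on $f^*$; say
$z\in e^*\cap C^*$. By Lemma \ref{l:lines}, either $e^*=f^*$, or $e^*$ meets
$f^*$ at most once and transversally. In both cases one of the two rays of $e^*$
starting at $z$ stays in $C^*$. This ray is an unbounded subset of
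$B^*\cap C^*$, a contradiction.
\end{proof}

Any two distinct walls have a pair of disjoint sides, so $e^*\cap
f^*=\varnothing$ whenever $e\neq f$. Consequently the circles $e^*/\G_e$ embed
in $S$: \emph{the chosen geodesics are simple and pairwise disjoint}.

\section{The main results.}

For each tile $T$, let $T^*$ be the complement in $X$ of the open sets
$\inte B^*$, where $B$ runs over the outer sides of $T$. Put
\[
U:=\bigcup_T T^*.
\]

\begin{prop}\label{p:pieces}
The set $U$ is open, connected and $\G$-invariant. It contains all the lines
$e^*$, and each compact subset of $U$ meets only finitely many of them. Its
projection $\pi(U)$ is a union of generalized Y-pieces and generalized funnels
with pairwise disjoint interiors.
\end{prop}

\begin{proof}
Fix a tile $T$. By Proposition \ref{p:key}, its straightened outer sides $B^*$
are pairwise disjoint. Their borders lie in at most three orbits, so they form a
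locally finite family by Remark \ref{r:ball}. Hence $T^*$ is a closed subset of
$X$ and a surface bordered by the lines $e^*$ with $e\subset\p T$. It is convex
by Lemma \ref{l:lines}, and so it is connected.

Let $T_1\ne T_2$ be tiles. If they share a wall $e$, then $T_1^*$ and $T_2^*$
lie on opposite sides of $e^*$. They meet exactly in $e^*$, and their union is a
neighborhood of $e^*$. If they share no wall, each of them lies in the interior
of an outer side of the other. The sides $C_1\supset T_1$ and $C_2\supset T_2$
opposite to these two outer sides are then disjoint. Since $T_i^*\subset C_i^*$,
Proposition \ref{p:key} gives $T_1^*\cap T_2^*=\varnothing$.

It follows that every point of $U$ has a neighborhood contained in $U$ which
meets at most one line $e^*$. Any two tiles are joined by a finite chain of
tiles in which consecutive members share a wall, so $U$ is connected. It is
invariant because $(hT)^*=hT^*$. This proves the first two assertions.

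It also follows that the map $T^*/\G_T\to S$ is injective on the interior, and
that tiles in different orbits give images with disjoint interiors. This map is
proper, because the translates of $T^*$ form a locally finite family (Remark
\ref{r:ball} again). It remains to identify $T^*/\G_T$, whose border curves are
minimizing simple closed geodesics.

If $T$ covers a cylinder, then $T^*$ is a side of a line $e^*$ and
$\G_T=\G_e$. So $T^*/\G_T$ is a properly embedded punctured closed disk, and it
is a generalized funnel.

Suppose that $T$ covers a Y-piece with $m$ annexed cylinders. The group $\G_T$
permutes the disjoint sets $B^*$ exactly as it permutes the outer sides $B$. So
the sets $B^*$ project onto $3-m$ disjoint punctured closed disks
$B^*/\G_{\p B}$ in the thrice-punctured sphere $X/\G_T$. Each of these disks
agrees with $B/\G_{\p B}$ outside a compact set, so it surrounds the same
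missing point. Removing their interiors, we see that $T^*/\G_T$ is a sphere with
$3-m$ holes and $m$ points removed. The loops around these $m$ points represent
erased cuffs. Hence $T^*/\G_T$ is a generalized Y-piece.
\end{proof}

\begin{remark}
These $m$ ends are also generalized punctures if lengths are minimized within
the piece instead of $S$. Indeed, let $g\in\G_T$ represent a loop around one of
them. By {\rm(T2)} for the original walls, $g$ preserves no component of
$X\setminus T^*$. As in the proof of Lemma \ref{l:axis}$(1)$, the infimum of
$d(x,gx)$ can therefore be taken over the convex set $T^*$. So the class has the
same infimum length in the piece as in $S$.
\end{remark}

Theorem \ref{t:main} follows from Proposition \ref{p:pieces} and the next
result.

\begin{theorem}\label{t:half}
The set $S\setminus\pi(U)$ is the union of a locally finite (possibly empty)
family of pairwise disjoint halfplanes, each of them closed in $S$.
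\end{theorem}

\begin{proof}
Call a side $D$ of a line $\ell$ \emph{exterior} if $\ell\subset\overline{U}$
and $D\cap U=\varnothing$. The group $\G$ permutes the exterior sides.

\smallskip
\emph{Step 1. Distinct exterior sides are disjoint, and they form a locally
finite family.}
Let $D\neq D'$ be exterior sides of lines $\ell,\ell'$. Then $\ell\ne\ell'$,
since $U$ is not empty. The line $\ell'\subset\overline U$ misses $\inte D$, so
it cannot cross $\ell$, and by Lemma \ref{l:lines} it misses $D$. Likewise
$\ell$ misses $D'$. So $D\cap D'$ has no boundary points, and it is empty.

If infinitely many exterior sides met a ball, so would their borders (Remark
\ref{r:ball}). A sequence of these borders would then converge to a geodesic,
and infinitely many of them would meet a fixed short segment which crosses that
geodesic transversally. By Lemma \ref{l:lines}, each of the corresponding sides
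would contain one of the two endpoints of the segment. This contradicts
disjointness.

\smallskip
\emph{Step 2. Every point $y\notin U$ lies in an exterior side $D$.}
Fix a point $p$ in the interior of some $T^*$. Let $\sigma$ be a segment from
$p$ to $y$, and let $x$ be its first point outside $U$. There are distinct
points $x_n\to x$ of $\sigma$, between $p$ and $x$, which lie on lines $e_n^*$.
Otherwise an open arc of $\sigma$ ending at $x$ would lie in the interior of a
single straightened tile, which is closed, and we would have $x\in U$.

Each line $e_n^*$ misses $p$, so it meets $\sigma$ only once, transversally, and
separates $p$ from $x$. In particular these lines are distinct. Since each orbit
is locally finite, after passing to a subsequence we may assume that the walls
$e_n$ lie in pairwise different orbits. We may also assume that the unit tangent
vectors of $e_n^*$ at $x_n$ converge. Then the lines $e_n^*$ converge to a line
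$\ell\subset\overline U$ through $x$.

The line $\ell$ misses $U$, because every point of $U$ has a neighborhood which
meets only finitely many $e_n^*$. Being connected, $U$ lies in the interior of
one side of $\ell$. The other side $D$ is exterior. Finally, $\sigma$ meets
$\ell$ only at $x$, transversally, so $y\in D$.

\smallskip
\emph{Step 3. The side $D$ found in Step 2 has trivial stabilizer.}
Suppose that $gD=D$ with $g\ne1$. Then $g$ acts on $\ell$ as an isometry without
fixed points, that is, as a nontrivial translation. So there is an $R$ such that
every point of $\ell$ is within distance $R$ of some point $g^kp$.

Join $p$ to $gp$ by a path $\tau$ in $U$, and let
$P:=\bigcup_{k\in\ZZ}g^k\tau$. The path $\tau$ meets only finitely many lines
$e^*$, and the $e_n$ lie in different orbits. Hence $e_n^*$ misses $P$ for all
large $n$. It also misses $\ell$, and it separates $p\in P$ from $x\in\ell$. As
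$P$ and $\ell$ are connected, $e_n^*$ separates $P$ from $\ell$, and therefore
\[
\ell\subset N_R(e_n^*)\qquad\text{for all large } n.
\]
By \eqref{e:near}, the unbounded set $\ell$ then lies within bounded distance of
two different walls. This contradicts Lemma \ref{l:diverge}.

\smallskip
By Steps 1 and 2, $X\setminus U$ is the locally finite disjoint union of the
exterior sides, and each of them arises as in Step 2. By Step 3, each exterior
side $D$ is disjoint from $gD$ for every $g\neq1$. So $\pi$ embeds $D$ as a
closed subset of $S$. Its image is simply connected and is bordered by the
nonclosed simple geodesic $\pi(\p D)$; that is, it is a halfplane. Taking one
exterior side from each orbit gives the required family.
\end{proof}

\begin{remark}
The proof gives somewhat more than Theorem \ref{t:main}. One may start from any
decomposition as in Theorem \ref{t:top}, and choose any minimizing closed
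geodesic in each class of cuffs which contains one. In curvature $-1$, where
there is only one such geodesic, the corresponding straightening results are in
\cite{ALPSS} and \cite{BS}.
\end{remark}

\begin{thebibliography}{ALPSS}

\bibitem[ALPSS]{ALPSS} Alessandrini, D., Liu, L., Papadopoulos, A., Su, W.,
Sun, Z., On Fenchel--Nielsen coordinates on Teichm\"uller spaces of surfaces of
infinite type, {\it Ann. Acad. Sci. Fenn. Math.} {\bf 36} (2011), 621--659.

\bibitem[AR]{AR} \'Alvarez, V., Rodr\'{\i}guez, J. M., Structure theorems for
Riemann and topological surfaces, {\it J. London Math. Soc.} {\bf 69} (2004),
153--168.

\bibitem[BS]{BS} Basmajian, A., \v{S}ari\'c, D., Geodesically complete
hyperbolic structures, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 166}
(2019), 219--242.

\bibitem[B]{B} Buser, P., {\it Geometry and Spectra of Compact Riemann
Surfaces.} Birkh\"auser, Boston, 1992.

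\bibitem[FHS]{FHS} Freedman, M., Hass, J., Scott, P., Closed geodesics on
surfaces, {\it Bull. London Math. Soc.} {\bf 14} (1982), 385--391.

\bibitem[H]{H} Hedlund, G. A., Geodesics on a two-dimensional Riemannian
manifold with periodic coefficients, {\it Ann. of Math.} {\bf 33} (1932),
719--739.

\bibitem[M]{M} Morse, H. M., A fundamental class of geodesics on any closed
surface of genus greater than one, {\it Trans. Amer. Math. Soc.} {\bf 26}
(1924), 25--60.

\bibitem[PRT]{PRT} Portilla, A., Rodr\'{\i}guez, J. M., Tour\'{\i}s, E.,
Structure theorem for Riemannian surfaces with arbitrary curvature,
arXiv:0806.0090 (2008).

\end{thebibliography}

\end{document}
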